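\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\SOLD}{\mathrm{SOLD}}

\title{A Short Proof of the $O(\log\log m)$ Prophet Inequality\\
for Subadditive Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prophet inequality bounds the welfare that is lost by serving buyers online
instead of in hindsight. For combinatorial auctions with $m$ items and
independent subadditive buyers, D\"utting, Kesselheim, and Lucier showed that
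static anonymous item prices lose a factor of only $O(\log\log m)$.

We give an elementary one-page proof of their theorem, with ratio
$\lceil\log_2\log_2 m\rceil+9$. It rests on a single operation: discount all
prices, and keep the discount only on the items that remain unsold. The proof
treats the Bayesian case directly and needs no strong duality, minimax theorem,
or fractional allocation. The same construction gives the prices in polynomial
time from samples and demand queries.
\end{abstract}

\section{Introduction}

A seller has a set $M$ of $m$ items and meets $n$ buyers, one at a time. Each
buyer has a valuation over sets of items, drawn independently from a
distribution that the seller knows. The seller fixes one price per item in
advance, and each buyer takes her favorite set among the items still for sale.
How does the expected welfare compare with that of the best allocation in
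hindsight?

With one item, a suitable price secures half of the optimum. This is the
classical prophet inequality~\cite{KS77,SC84}. Feldman, Gravin, and
Lucier~\cite{FGL15} extended the factor $2$ to many items with fractionally
subadditive (XOS) valuations, and obtained $O(\log m)$ for subadditive
valuations. D\"utting, Kesselheim, and Lucier~\cite{DKL20} reduced the latter
to $O(\log\log m)$, which is still the best bound known for item prices. They
give two proofs, and both combine strong LP duality with optimal distributions
over bundles. We show that neither ingredient is necessary.

\subsection{Our Results and Techniques}

Throughout, logarithms are to base $2$, and
\[
  \ell=\lceil\log\log m\rceil,\qquad \alpha=\ell+9 .
\]
We assume $m\ge2$, adding a worthless item if necessary.

\paragraph{An $O(\log\log m)$ Prophet Inequality.}
We prove the main theorem of~\cite{DKL20} in the following explicit form.

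\begin{theorem}[Welfare, Existential]\label{thm:main}
For independent subadditive buyers there is a single vector of static anonymous
item prices whose expected welfare, in every arrival order, is at least a
$1/\alpha$ fraction of the expected optimal welfare.
\end{theorem}

Here is the idea. Let $U(y)$ be the total expected utility that the buyers
would get at prices $y$ if each had the store to herself. The optimal welfare
is at most $U(y)$ plus the sum of the prices. Suppose that no prices achieve
welfare $1$. We will then make both terms small.

Start with price $1$ on every item. The prices sum to $m$, and $U<1$. Given
prices with sum $Y$, try dividing all of them by $\sqrt Y$. The discounted
prices also fail, so there is a possible set $T$ of sold items that brings in
revenue less than $1$ and leaves utility less than $1$ in the other items.
Restore the old prices on $T$ and keep the discount elsewhere. The sum of the
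prices is now at most $2\sqrt Y$, and by subadditivity $U$ has grown by less
than $1$. After $\ell$ rounds the sum is at most $8$ and $U<\ell+1$. So the
optimal welfare is less than $\ell+9$.

\paragraph{Polynomial-Time Computation of Prices.}
The function $U$ can be minimized using demand queries, so the same argument
recovers the computational theorem of~\cite{DKL20}.

\begin{theorem}[Welfare, Computational]\label{thm:comp}
Given samples and demand queries, prices that meet the guarantee of
Theorem~\ref{thm:main} up to an additive $\epsilon$ can be computed, with high
probability, in time polynomial in $n$, $m$, and $1/\epsilon$.
\end{theorem}

The formal statement is Theorem~\ref{thm:polytime}. We do not revisit the
revenue application or the lower bound of~\cite{DKL20}.

\paragraph{Discussion: Connection to the Original Proofs.}
The first proof in~\cite{DKL20} writes an LP for the prices, dualizes it to a
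zero-sum game between distributions over bundles, bounds the value of the game
by a telescoping sum, and then extends the argument from known to random
valuations. The second proof~\cite[Section~4]{DKL20} is the shortest earlier
one that we know of, and the closest to ours. For each valuation profile, it
pairs an optimal fractional allocation at item supply $q$ with an optimal dual
solution at supply $q^2$. It averages the dual prices, scales them by $q$, and
applies strong duality and the telescoping sum. A resampling argument then
transfers the bound to the mechanism.

Three ideas in our proof come from there: the doubly exponential sequence of
scales, posting a scaled-down dual solution, and splitting a bundle into its
sold and unsold parts. What is new is the role of the sold set $T$.
In~\cite{DKL20}, one constructs a random bundle for each buyer that withstands
every $T$. Here a harmful $T$ is itself used to write down a cheaper price
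vector. Hence no bundles have to be constructed, and the only duality left is
the one-line bound~\eqref{eq:upper} below. Moreover, the prices depend only on
the deterministic function $U$, which removes the profile-by-profile
construction and the resampling.

\subsection{Further Related Work}

Splitting welfare into revenue and utility, as in our
inequality~\eqref{eq:lower}, is the standard way to analyze posted
prices~\cite{FGL15,DFKL17}. Concurrently with~\cite{DKL20},
Zhang~\cite{Zhang20} obtained the ratio $O(\log m/\log\log m)$. Braun and
Kesselheim~\cite{BK22} gave simplified proofs for XOS and MPH-$k$ valuations,
based on strong LP duality. The exposition of the subadditive case by Saha and
Parashar~\cite{SP23} follows the zero-sum game proof.

For general online policies, Correa and Cristi~\cite{CC23} proved a constant
ratio. Recent work makes such guarantees efficient~\cite{MNP26}, improves the
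constant to $4$~\cite{KMRS26}, and obtains a constant from one sample per
buyer~\cite{CD26}. These policies do not use static item prices, so they do not
imply Theorem~\ref{thm:main}. Whether item prices can achieve a constant ratio
is listed as open in~\cite{MNP26,KMRS26}, and we do not settle it.

\section{Model and Definitions}

\paragraph{Subadditive Combinatorial Auctions.}
Buyer $i\in\{1,\dots,n\}$ has a monotone valuation
$v_i\colon 2^M\to\RR_{\ge0}$ with $v_i(\emptyset)=0$ and
$v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq M$. The valuations
$v_i\sim\D_i$ are independent. Let $\OPT$ be the expected maximum of
$\sum_i v_i(X_i)$ over disjoint sets $X_1,\dots,X_n\subseteq M$. We take $\OPT$
to be finite, so all expectations below are finite.

\paragraph{Posted-Price Mechanisms.}
A price vector is an element $p\in\RR_{\ge0}^M$, and $p(S)=\sum_{j\in S}p_j$.
When buyer $i$ arrives, she finds a set $A_i$ of unsold items and buys a set
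$S\subseteq A_i$ that maximizes her utility $v_i(S)-p(S)$. We write $\ALG(p)$
for the expected welfare. The arrival order and the breaking of ties are
arbitrary. They may depend on the prices and on the valuations of the buyers
who have already arrived. In all these cases $A_i$ is independent of $v_i$,
which is the only property we use.

\paragraph{Stand-Alone Utility.}
For a price vector $p$ and a set $A\subseteq M$, define
\[
  U_i(p,A)=\E_{v_i}\Big[\max_{S\subseteq A}\big(v_i(S)-p(S)\big)\Big],\qquad
  U(p,A)=\sum_{i=1}^n U_i(p,A),\qquad U(p)=U(p,M).
\]
These deterministic quantities are nonnegative and nondecreasing in $A$. They
do not depend on the arrival order.

\section{An $O(\log\log m)$ Price-Based Prophet Inequality}\label{sec:welfare}

The following lemma provides prices for which revenue plus remaining utility is
large, whichever set $T$ is sold.

\begin{lemma}[Key Lemma]\label{lem:key}
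Let $B\ge 0$ satisfy $B\le y(M)+U(y)$ for every price vector $y$. Then there is
a price vector $p$ such that
\[
  p(T)+U(p,M\setminus T)\ge B/\alpha\qquad\text{for all }T\subseteq M .
\]
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any price vector $y$ and any disjoint sets $X_1,\dots,X_n$, we have
$\sum_i v_i(X_i)\le y(M)+\sum_i\big(v_i(X_i)-y(X_i)\big)$. Applying this to the
optimal allocation and taking expectations gives
\begin{equation}\label{eq:upper}
  \OPT\le y(M)+U(y).
\end{equation}

Now post any prices $p$, and let $\SOLD$ be the random set of all items that
are sold. Since $A_i$ is independent of $v_i$, the expected utility of buyer
$i$ is $\E[U_i(p,A_i)]$. This is at least $\E[U_i(p,M\setminus\SOLD)]$, because
$A_i\supseteq M\setminus\SOLD$. Welfare is revenue plus utility, so in every
arrival order
\begin{equation}\label{eq:lower}
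  \ALG(p)\ge\E\big[p(\SOLD)+U(p,M\setminus\SOLD)\big]
  \ge\min_{T\subseteq M}\big(p(T)+U(p,M\setminus T)\big).
\end{equation}
By~\eqref{eq:upper}, Lemma~\ref{lem:key} applies with $B=\OPT$.
By~\eqref{eq:lower}, its prices satisfy $\ALG(p)\ge\OPT/\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The case $B=0$ is trivial, so rescale values and prices to make
$B=\alpha=\ell+9$. Call $p$ \emph{good} if $p(T)+U(p,M\setminus T)\ge1$ for all
$T$. Let $Y_k=4\cdot2^{2^k}$, so that
\[
  Y_0=8,\qquad Y_\ell\ge m,\qquad Y_{k-1}=2\sqrt{Y_k}.
\]
For $k\in\{0,\dots,\ell\}$, call a price vector $y$ a \emph{$k$-certificate} if
\[
  y(M)\le Y_k\qquad\text{and}\qquad U(y)<\ell+1-k .
\]
There is no $0$-certificate, since it would have $y(M)+U(y)<\ell+9=B$.

Consider the all-ones price vector $\one$. If $U(\one)\ge1$, then $\one$ is
good, because every nonempty $T$ costs at least $1$. Otherwise $\one$ is an
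$\ell$-certificate. In that case let $k\ge1$ be the least index for which a
$k$-certificate $y$ exists, and set
\[
  p=y/\sqrt{Y_k}.
\]
We claim that $p$ is good. If not, there is a set $T$ with $p(T)<1$ and
$U(p,M\setminus T)<1$. Let $z$ agree with $y$ on $T$ and with $p$ on
$M\setminus T$. Then
\[
  z(M)\le y(T)+p(M)=\sqrt{Y_k}\;p(T)+\frac{y(M)}{\sqrt{Y_k}}
  \le2\sqrt{Y_k}=Y_{k-1}.
\]
By subadditivity, every valuation $v_i$ and every set $S$ satisfy
\[
  v_i(S)-z(S)\le\big(v_i(S\cap T)-y(S\cap T)\big)
               +\big(v_i(S\setminus T)-p(S\setminus T)\big).
\]
Maximizing over $S$, taking expectations, and summing over $i$ gives
\[
  U(z)\le U(y)+U(p,M\setminus T)<(\ell+1-k)+1 .
\]
So $z$ is a $(k-1)$-certificate, contradicting the choice of $k$.
\end{proof}

\section{Computing the Prices in Polynomial Time}\label{sec:polytime}

As in~\cite{DKL20}, we scale values to lie in $[0,1]$ and assume that we can
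sample from each $\D_i$ and make demand queries to the sampled valuations. A
demand query to $v$ at prices $y$ returns a set $S$ maximizing $v(S)-y(S)$,
together with $v(S)$. Values are rationals of polynomial bit length.

\begin{theorem}\label{thm:polytime}
For $\epsilon,\zeta\in(0,1)$, there is an algorithm that runs in time
$\mathrm{poly}(n,m,1/\epsilon,\log(1/\zeta))$ and, with probability at least
$1-\zeta$, outputs prices $p$ with $\ALG(p)\ge\OPT/\alpha-\epsilon$ in every
arrival order.
\end{theorem}

\begin{proof}
Draw $r$ independent samples $v_i^1,\dots,v_i^r$ from each $\D_i$, where $r$ is
fixed below. Let $\hat U$ be defined like $U$, with $\D_i$ replaced by the
uniform distribution on these samples. We apply Lemma~\ref{lem:key} to $\hat U$
with $B=\min_{y\ge0}\big(y(M)+\hat U(y)\big)$.

\paragraph{Computation of Prices.}
The proof of the lemma only requires us to compute $B$ and $\hat U(\one)$, and
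to minimize $\hat U(y)$ subject to $y(M)\le Y_k$ for each $k$ (the last two
after rescaling). For fixed $y\ge0$, the value $\hat U(y)$ is the minimum of
$\frac1r\sum_{i,t}u_{it}$ subject to
\[
  u_{it}+y(S)\ge v_i^t(S)\qquad\text{for all }i,\ t,\text{ and }S\subseteq M .
\]
So each task is a linear program in the $m+nr$ variables $(y,u)$. As usual for
the dual of the configuration LP~\cite{DNS10}, one demand query per sample
finds a violated constraint if there is one. A linear program with a
polynomial-time separation oracle, and with constraints of polynomial encoding
length, can be solved exactly in polynomial time~\cite[Theorem~6.4.9]{GLS88}.
We thus obtain $p$ with $p(T)+\hat U(p,M\setminus T)\ge B/\alpha$ for all $T$.

\paragraph{Sampling Error.}
Let $\delta=\epsilon/2$, $K=\lceil4nm/\delta\rceil$, and
$r=\lceil(2n^2/\delta^2)\ln(2(K+1)^m/\zeta)\rceil$. We claim that, with
probability at least $1-\zeta$,
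\begin{equation}\label{eq:uniform}
  |\hat U(y,A)-U(y,A)|\le\delta
  \qquad\text{for all }y\ge0\text{ and }A\subseteq M .
\end{equation}
Since values are at most $1$, no set containing an item priced at $1$ or more
has positive utility. Capping prices at $1$, and pricing the items outside $A$
at $1$, therefore reduces the claim to $A=M$ and $y\in[0,1]^M$. Rounding $y$ to
the grid $\{0,1/K,\dots,1\}^M$ changes each of $U(y)$ and $\hat U(y)$ by at most
$nm/K\le\delta/4$. At a grid point, $\hat U(y)$ is an average of $r$
independent variables in $[0,n]$ with mean $U(y)$. By Hoeffding's inequality it
deviates from $U(y)$ by more than $\delta/2$ with probability at most
$2\exp(-r\delta^2/(2n^2))\le\zeta/(K+1)^m$. A union bound over the grid proves
the claim.

Assume that~\eqref{eq:uniform} holds. Then~\eqref{eq:upper} gives
$B\ge\OPT-\delta$, and~\eqref{eq:lower} gives
\[
  \ALG(p)\ge B/\alpha-\delta\ge\OPT/\alpha-\epsilon
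\]
in every arrival order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK22}
Alexander Braun and Thomas Kesselheim.
\newblock Simplified prophet inequalities for combinatorial auctions.
\newblock arXiv:2211.00707, 2022.

\bibitem{CD26}
Shuchi Chawla and Trung Dang.
\newblock A constant-factor single-sample prophet inequality for subadditive
valuations.
\newblock arXiv:2611.31685, 2026.

\bibitem{CC23}
Jos\'e Correa and Andr\'es Cristi.
\newblock A constant factor prophet inequality for online combinatorial
auctions.
\newblock In \emph{Proceedings of the 55th ACM Symposium on Theory of
Computing}, 2023.

\bibitem{DNS10}
Shahar Dobzinski, Noam Nisan, and Michael Schapira.
\newblock Approximation algorithms for combinatorial auctions with
complement-free bidders.
\newblock \emph{Mathematics of Operations Research}, 35(1):1--13, 2010.

\bibitem{DFKL17}
Paul D\"utting, Michal Feldman, Thomas Kesselheim, and Brendan Lucier.
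\newblock Prophet inequalities made easy: Stochastic optimization by pricing
non-stochastic inputs.
\newblock In \emph{Proceedings of the 58th IEEE Symposium on Foundations of
Computer Science}, pages 540--551, 2017.

\bibitem{DKL20}
Paul D\"utting, Thomas Kesselheim, and Brendan Lucier.
\newblock An $O(\log\log m)$ prophet inequality for subadditive combinatorial
auctions.
\newblock In \emph{Proceedings of the 61st IEEE Symposium on Foundations of
Computer Science}, pages 306--317, 2020.
\newblock Section numbers refer to arXiv:2004.09784.

\bibitem{FGL15}
Michal Feldman, Nick Gravin, and Brendan Lucier.
\newblock Combinatorial auctions via posted prices.
\newblock In \emph{Proceedings of the 26th ACM-SIAM Symposium on Discrete
Algorithms}, pages 123--135, 2015.

\bibitem{GLS88}
Martin Gr\"otschel, L\'aszl\'o Lov\'asz, and Alexander Schrijver.
\newblock \emph{Geometric Algorithms and Combinatorial Optimization}.
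\newblock Springer, 1988.

\bibitem{KS77}
Ulrich Krengel and Louis Sucheston.
\newblock Semiamarts and finite values.
\newblock \emph{Bulletin of the American Mathematical Society}, 83:745--747,
1977.

\bibitem{KMRS26}
Twan Kroll, Calum MacRury, Rebecca Reiffenh\"auser, and Siddharth~M. Sundaram.
\newblock An efficient $1/4$-competitive prophet inequality for subadditive
combinatorial allocations.
\newblock arXiv:2612.11643, 2026.

\bibitem{MNP26}
Calum MacRury, Rian Neogi, Kanstantsin Pashkovich, Sahil Singla, Siddharth~M.
Sundaram, and Chaitanya Swamy.
\newblock Efficient algorithms for online subadditive combinatorial allocations.
\newblock arXiv:2610.09050, 2026.

\bibitem{SP23}
Dwaipayan Saha and Ananya Parashar.
\newblock Prophet inequalities for subadditive combinatorial auctions.
\newblock arXiv:2305.12698, 2023.

\bibitem{SC84}
Ester Samuel-Cahn.
\newblock Comparison of threshold stop rules and maximum for independent
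nonnegative random variables.
\newblock \emph{Annals of Probability}, 12:1213--1216, 1984.

\bibitem{Zhang20}
Hanrui Zhang.
\newblock Improved prophet inequalities for combinatorial welfare maximization
with (approximately) subadditive agents.
\newblock In \emph{Proceedings of the 28th European Symposium on Algorithms},
2020.

\end{thebibliography}

\end{document}
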